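# Exponential compaction in a frustrated model of granular media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the frustrated Ising lattice gas under gravity, in a tall box and in its continuum limit, compacts exponentially and not logarithmically. For random bonds and every initial packing, the relaxation time is at most the square of the box height times an Arrhenius factor. We also prove that a single slow tap of polynomial duration brings the pile to close packing.

&nbsp;

How fast a shaken pile approaches its final density is among the simplest questions about granular media, and experiments give more than one answer. In a narrow tube Knight et al. [1] observed a very slow rise, described by

$$\rho(t)=\rho_s-\frac{\Delta\rho}{1+B\ln(1+t/\tau_0)} . \tag{1}$$

Philippe and Bideau [2] found instead a stretched exponential with an Arrhenius relaxation time.

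Nicodemi, Coniglio and Herrmann [3] modelled the interlocking of grains by a frustrated lattice gas under gravity. Their Monte Carlo data for a sequence of taps follow eq. (1), and their data for a single tap suggest that a maximal density is reached as the tap becomes long. Logarithmic compaction was found again in the Tetris model [4], and was obtained from free volume arguments [5] and from diffusion equations with an assumed mobility [6]. Whether it is an asymptotic law or only a good fit has been questioned [7]. The rigorous theory of lattice gases gives diffusive relaxation when the equilibrium state satisfies a mixing condition [8] or is a product measure, possibly with disorder [9] or kinetic constraints [10,11]. These hypotheses are not available for the dense phase of the model of ref. [3], whose equilibrium is that of a diluted spin glass.

In this paper we decide the question for that model, with its random bonds and hard constraints, in the limit of a large system at fixed ratio of gravitational energy to vibration intensity. The density relaxes exponentially, so eq. (1) fails in this limit. We also prove the behaviour suggested in ref. [3] for a single tap. Nothing is assumed about the initial packing, the decay of correlations or the absence of phase transitions.

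The box consists of the $V=H^2/2$ sites $(a,h)$ with $0\le a,h<H$ and $a+h$ even, where $H$ is even. It is periodic in $a$, and the neighbours of $(a,h)$ are $(a\pm1,h\pm1)$. The quenched bonds are independent, with $\epsilon_{ij}=1$ with probability $p\in(0,1)$ and $-1$ otherwise. A site holds at most one particle, with spin $S_i=\pm1$, and neighbouring particles must satisfy

$$\epsilon_{ij}S_iS_j=1 . \tag{2}$$

A particle attempts each downward hop at rate $P_1/2$, each upward hop at rate $P_2/2$ and a spin flip at rate one, with $P_1+P_2=1$. It keeps its spin when it hops, and moves violating eq. (2) are rejected. We write the vibration amplitude as

$$x=P_2/P_1=e^{-g},\qquad g=\mu/H,$$

and let $H\to\infty$ at fixed $\mu\ge1$, however large. There are $N=\lfloor\phi V\rfloor$ particles, with $0<\phi\le\phi_0(p)$ for a small constant $\phi_0(p)>0$. This means that the box is tall compared with the pile. It does not restrict the density of the pile.

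The dynamics is reversible for $\pi(\eta)=e^{-gE(\eta)}/Z$, where $\eta$ runs over all allowed configurations of $N$ particles and $E$ is the sum of their heights. Let $\Xi_Q(\lambda)$ be the grand partition function of a square $Q$ of $|Q|$ sites, without gravity and with weight $e^\lambda$ per particle. Emptying the boundary sites changes $\ln\Xi_Q$ only by a term proportional to the perimeter. By subadditivity and the law of large numbers, $|Q|^{-1}\ln\Xi_Q$ therefore converges in probability to a nonrandom convex function $\Pi(\lambda)$, uniformly in the boundary condition and locally uniformly in $\lambda$. In the same way the largest allowed density converges to the close packing density $\rho^*\ge1/2$. For $\lambda\ge0$ we have $\rho^*\lambda\le\Pi(\lambda)\le\rho^*\lambda+\ln3$, and the right derivative $\Pi'$ increases from $0$ to $\rho^*$.

Let $\rho(t,\zeta)$ be the number of particles below height $\zeta H$, divided by $\zeta V$. Its equilibrium value will turn out to be

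$$\rho_s(\zeta)=\frac1\zeta\int_0^\zeta\Pi'(\lambda_0-\mu z)\,dz , \tag{3}$$

where $\lambda_0$ is the largest solution of $\rho_s(1)=\phi$.

Throughout, $C$ and $c$ are positive constants depending only on $p$ and $\phi$, and $K$ is a constant not larger than $e^{C\mu}$. All three may change from line to line. An error $o(1)$ tends to zero as $H\to\infty$, in probability with respect to the bonds. It is uniform in time, in the initial state, in $\zeta$, and in $\mu$ over bounded intervals.

Our main result is that, for every initial packing and all $t\ge0$,

$$\zeta\;\mathbb E\,|\rho(t,\zeta)-\rho_s(\zeta)|\le3\exp\!\Big(-\frac{t}{e^{C\mu}H^2}\Big)+o(1). \tag{4}$$

The scale $H^2$ cannot be shortened, because

$$\zeta\,|\mathbb E\rho(t,\zeta)-\rho(0,\zeta)|\le C(\mu t/H^2)^{1/4}+o(1). \tag{5}$$

All macroscopic compaction thus takes place in the variable $s=t/H^2$, and it ends at least exponentially fast in $s$. This excludes eq. (1) with fixed $\Delta\rho\ne0$ and $B>0$, however $\tau_0$ depends on $H$.

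In the bulk of the pile, that is for fixed $\zeta<\phi/\rho^*$, we have

$$\mu\,[\rho^*-\rho_s(\zeta)]\to0\qquad(\mu\to\infty). \tag{6}$$

Choosing $\mu=c\ln s$ in eqs. (4) and (6) shows that, in the continuum limit, vibration for a time $s$ brings the bulk within $o(1/\ln s)$ of close packing as $s\to\infty$. This too is faster than eq. (1).

Finally, consider the single tap of ref. [3], in which $x(t)=1-t/\tau$ for $t\le\tau$ and $x=0$ afterwards. If $\tau/H^3\to\infty$, the density at time $\mu\tau/H$ converges to eq. (3) for every $\mu>1$. For every initial packing, the final static density satisfies

$$\mathbb E\,|\rho_{\rm final}(\zeta)-\rho^*|\to0\qquad(\zeta<\phi/\rho^*). \tag{7}$$

We derive these results from one inequality. For a probability distribution $\nu=f\pi$, with expectation $\mathbb E$, define

$$\mathcal F=\frac1V\,\mathbb E\ln f,\qquad \mathcal D=\sum\pi(\eta)\,\mathrm{rate}(\eta\to\xi)\big(\sqrt{f(\xi)}-\sqrt{f(\eta)}\big)^2, \tag{8}$$

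where each pair of configurations joined by a move is counted once. We always have $\mathcal F\le\mu+\ln3\le3\mu$, and under the dynamics $d\mathcal F/dt\le-8\mathcal D/H^2$. We shall prove that, uniformly in $\nu$,

$$\mathcal F\le K\mathcal D+o(1). \tag{9}$$

We may assume $\mathcal D\le3\mu$. The use of entropy production goes back to refs. [12], comparison along paths to ref. [13], and transport by a mobile group of vacancies to ref. [10]. The plan is to send a cavity through the pile, show that it equalizes the chemical potential, and convert this into a bound on the free energy.

We first show that a cavity can penetrate an arbitrary packing. Cut the box into $n\times n$ square cells of even side $w$, with $n=\lfloor H/w\rfloor$, and mark a central site in each. Two consecutive sites in a row of a cell have one common upper neighbour, which we call a gate. A gate is a *key* if its bonds to these two sites have opposite signs.

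Suppose that the cell above, and the part of our cell above the row, are empty. If exactly one of the two sites under a gate is occupied, its particle can hop onto the gate. If both are occupied and the gate is a key, eq. (2) allows exactly one of the two particles to do so. From the gate the particle enters the interior of the empty rectangle, where it moves and flips freely. A row with a key can therefore be emptied, whatever it contains.

Call a cell *good* if each of its rows and columns has a key towards each of the two sides it faces, ignoring the outer sides of the array. A good cell can be emptied into any empty cell that shares a side with it. More precisely, its particles can be ordered so that each, once its predecessors are removed, can walk to the centre of the empty cell with all other particles at rest. We fix such an order, depending only on the contents of the cell and on the side. Reversing the moves gives an order of filling.

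A cell is bad with probability at most $\varepsilon^2=4w[1-2p(1-p)]^{w/2-1}$. Cells of the same checkerboard colour depend on disjoint sets of bonds, so $k$ given cells are all bad with probability at most $\varepsilon^k$. Put $m=w^2$, $j_*=(2m+1)m/2$ and $\delta=\phi/8$. Let $w$ be the largest even integer with $\phi j_*\le1/4$. If $\phi_0$ is small, then $(4e/\delta)^2\varepsilon<1/2$.

Good cells form many disjoint crossings of the box. Divide the array into vertical strips of width $b=\lceil\ln^2H\rceil$ cells. By Menger's theorem and planar duality [14], the number of disjoint good crossings from bottom to top equals the least number of good cells on a path joining the long sides, corner contacts being allowed on that path.

If this number is below $(1-\delta)b$, the path has $k=\lceil\delta b\rceil$ bad cells among its first $b$ cells. Their positions can be chosen in at most $n^2[2^k\binom{b+k}{k}]^2\le n^2(4e/\delta)^{2k}$ ways. The probability that this occurs in some strip is thus at most $n^32^{-k}\to0$. Of $(1-\delta)b$ disjoint crossings, at most $\delta b$ have more than $2n$ cells. We keep $\lfloor(1-2\delta)b\rfloor$ crossings of at most $2n$ cells in every strip and call them vertical *lines*. Horizontal lines are defined in the same way.

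Cut each vertical line into *groups* of $2m+1$ consecutive cells, each with $j_*$ sites. The groups cover all but a fraction $\phi/2$ of the box. In every configuration they therefore hold at least $\phi V/3$ particles, and at least half of them are empty.

We now move the cavity. A *chain* is a self-avoiding sequence $A_1,\dots,A_l$ of at most $8n$ good cells, each sharing a side with the next. Position $i$ is *empty* if $A_i,\dots,A_{i+m}$ are empty. It is *loaded* if these cells contain only a $+$ particle, at the centre of $A_i$. Let $k=m+1$ in the first case and $k=m$ in the second, and imagine a $+$ particle at the centre of each of the last $k$ of these cells.

List the imagined particles and all real particles further along the chain, cell by cell, in two ways. In the list $y_1,y_2,\dots$ each cell appears in the order of emptying it into its predecessor. In the list $y'_1,y'_2,\dots$ it appears in the order of filling it from its successor. In step $j=1,2,\dots$ we carry the particle $y_{j+k}$ to the site of $y'_j$ and give it the spin of $y'_j$.

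A cell has $m/2$ sites, so the two cells concerned are $r_j\ge2$ places apart, and all cells between them are empty at that moment. The step is therefore possible, in at most $Cr_j$ moves. During this *trip* the original packing is restored behind the cavity. The configuration always differs from the initial one by the displacement of at most $m+2$ particles.

Let $\Omega_i(\eta)$ be the largest deviation of $\sqrt f$ from its initial value during the trip, and zero if position $i$ is neither empty nor loaded. Suppose $\xi$ is obtained from $\eta$ by taking a particle from a cell $A_u$, $u>i+m$, and using it to load the empty position $i$. The trips from $\eta$ and from $\xi$ are in the same configuration when they have removed all particles up to and including $A_u$. Hence we have a pointwise bound, of the kind used for Sobolev functions in ref. [15]:

$$\big|\sqrt{f(\eta)}-\sqrt{f(\xi)}\big|\le\Omega_i(\eta)+\Omega_i(\xi). \tag{10}$$

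To estimate $\Omega_i$, call a maximal sequence $I$ of empty cells a *run*, and give it the *cost* $|I|^q$, with $q=m+5$. Let $U\ge n$. Consider weights $\gamma_i\ge0$, defined for any number of particles, such that:

- $\gamma_i$ does not depend on the contents of $A_i,\dots,A_{i+m}$;
- $\gamma_i=0$ unless the runs in $A_{i+m+1},\dots,A_l$ have total cost at most $CU$;
- $\sum_i\gamma_i\le\Theta$ in every configuration.

Then

$$\sum_\eta\pi(\eta)\sum_i\gamma_i(\eta)\,\Omega_i(\eta)^2\le K\,\Theta\,U\,\mathcal D_{\rm chain}, \tag{11}$$

where $\mathcal D_{\rm chain}$ is the part of $\mathcal D$ due to moves that touch the chain.

To prove this, note that a step spans at most $k$ runs and that a run is spanned in at most $k$ steps. Thus $\sum_jr_j^q\le CU$, and the Cauchy–Schwarz inequality gives

$$\Omega_i^2\le CU\sum_j r_j^{-(m+4)}\sum_{\text{moves of step }j}(\text{change of }\sqrt f)^2 .$$

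Now fix a move and the value $r$ of $r_j$. Delete the moving particle and restore the missing real particles, which are at most $m+2$ and lie within $r$ places along the chain. This can be done in at most $(Cr)^{m+2}$ ways. The result differs from $\eta$ only in $A_i,\dots,A_{i+m}$. It thus determines all the weights $\gamma_i(\eta)$, and together with $i$ and $k$ it determines $\eta$ and $j$. Since $\sum_r r^{-2}<\infty$ and $\pi$ changes by at most a factor $e^{(m+2)\mu}$ during a trip, eq. (11) follows.

Long runs make transport costly, so we next bound their probability. Choose three distinct vertical lines $\Gamma,\Gamma',\Gamma''$ and a horizontal line. Two pieces of the horizontal line join the vertical ones into a tree $\mathcal T$ with at most $8n$ cells, six leaves and four branch cells. Let $\mathcal D_{\mathcal T}$ be the part of $\mathcal D$ due to moves that touch it. Parallel lines are disjoint, so the average over the four lines satisfies $n\langle\mathcal D_{\mathcal T}\rangle\le C\mathcal D$.

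Let $\psi(\eta)\in[0,1]$ be a Lipschitz function of two numbers: the number of nonempty groups on $\Gamma'$ and the number of empty groups on $\Gamma''$, both divided by $n$. We take $\psi=0$ if either is below $c$, and $\psi=1$ if both exceed $2c$. For small $c$, the counting of groups above shows that the average of $\psi(\eta)$ over $\Gamma'$ and $\Gamma''$ is bounded below, uniformly in $\eta$.

Let $\mathcal C(\eta)$ be the total cost of the runs in $\mathcal T$ with its branch cells deleted. We claim that, for a suitable $U\le Kn$,

$$\mathbb E\big[\psi\,\mathbf 1(\mathcal C>12U)\big]\le Kn\mathcal D_{\mathcal T}+o(1). \tag{12}$$

The reason is that a particle can be put into a long run in many ways and taken out in few. Fix an integer $R>2m$ and put $U=16n(2R)^q$. Take the chain from a leaf to a target cell $A_l$ on $\Gamma'$, and consider runs in $A_1,\dots,A_{l-1}$. For $i+m<l$, empty the cells $A_i,\dots,A_{i+m}$ and let $I$ be the run containing them. Set $\gamma_i=\min(|I|^q,U)/U$ if the following three conditions hold, and $\gamma_i=0$ otherwise:

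- $|I|\ge2R$;
- $A_i$ is among the last $R$ cells of $I$;
- the runs between $I$ and the target cost at most $U$ in total.

If $\gamma_i>0$, then in the actual configuration $A_{i-1}$ lies in a run $I'$ with $|I'|\ge|I|/2$, and the runs between $I'$ and the target cost at most $2U$. The sum of $\min(|I'|^q,U)/U$ over all runs with the latter property is at most $3$. A given $I'$ serves at most $R+1$ values of $i$, and only one value for which $A_i$ is occupied. Hence

$$\sum_i\gamma_i\le CR,\qquad\sum_{i\ \rm loaded}\gamma_i\le C .$$

On the other hand, runs shorter than $2R$ cost at most $U/2$ in total. If the total cost of the chain is at least $U$, it follows that $\sum_{i\ \rm empty}\gamma_i\ge(R-m)/2$.

Put $\Psi=\psi\min\{1,(\mathcal C/6U-1)_+\}$. Suppose the target is nonempty, position $i$ is empty and $\gamma_i(\eta)>0$. Use the first particle of the target, in some fixed order of sites, to load position $i$, obtaining $\xi$. Removing a particle cannot decrease $\mathcal C$. The insertion is within $R$ cells of the end of a run, so it decreases $\mathcal C$ by at most $qR\,\mathcal C^{1-1/q}$. Thus $\Psi(\eta)\le\Psi(\xi)+o(1)$. Moreover, eq. (10) gives

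$$\nu(\eta)\le3e^{\mu}\nu(\xi)+3\pi(\eta)\Omega_i(\eta)^2+3e^\mu\pi(\xi)\Omega_i(\xi)^2 .$$

Multiply by $\gamma_i(\eta)\Psi(\eta)$ and sum over $\eta$ and $i$. Each pair $(\xi,i)$ arises from at most $m$ configurations $\eta$. Then sum over the leaves and average over the target. When $\Psi>0$, a fraction $c$ of the targets is nonempty, and for each of them one of the chains has cost at least $U$. Using eq. (11), we obtain

$$c(R-m)\,\mathbb E\Psi\le Ce^\mu\big(\mathbb E\Psi+o(1)\big)+KRU\mathcal D_{\mathcal T}.$$

Choosing $R$ to be a large multiple of $e^\mu$ proves eq. (12).

We can now compare distant parts of the pile. Call a group a *slot* if it is empty, or if it contains only a $+$ particle at the centre of its middle cell. In the latter case the slot is *loaded*. The slots of $\Gamma''$ that contain no branch cell will serve as a reservoir. For such a slot $i$ put

$$W_i=\sqrt f\;\mathbf 1(\mathcal C>12U)+\mathbf 1(\mathcal C\le CU)\sum_{\rm leaves}\Omega_i ,$$

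where the trips run from its middle cell to the leaves. Put $W_i=0$ if the group is not a slot. Displacing one particle changes $\mathcal C+n$ by at most a constant factor. So if $\xi$ results from $\eta$ by loading slot $i$ with a particle of $\Gamma$ or $\Gamma'$, then either both have $\mathcal C>12U$ or both have $\mathcal C\le CU$. By eqs. (10)–(12),

$$\big|\sqrt{f(\eta)}-\sqrt{f(\xi)}\big|\le W_i(\eta)+W_i(\xi),\qquad
\sum_\eta\pi\psi\,\frac1n\sum_iW_i^2\le Kn\mathcal D_{\mathcal T}+o(1). \tag{13}$$

Without the factor $\psi$, the last sum is at most $C+Kn\mathcal D_{\mathcal T}$.

Divide the groups of each vertical line into *stretches* $J$ of between $b^2$ and $2b^2$ consecutive groups. The height of a stretch is well defined up to $O(b^2)$, and we denote it by $h_J$. Let $u_j$ be the fraction of its groups with exactly $j$ particles, and $v$ the fraction that are loaded slots. For the reservoir put

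$$G_0=\frac1n\sum_{i\ \rm empty}e^{-gh_i},\qquad G_1=\frac1n\,\#\{i\ \text{loaded}\}.$$

For each $\alpha=(J,j)$, with $J$ on $\Gamma$ or $\Gamma'$ and $0\le j\le j_*$, we define a family of transfers. If $j\ge1$, the first particle of any group of $J$ with $j$ particles may be used to load any empty reservoir slot $i$. The rate is $\omega_\alpha(\eta,\xi)=e^{-gh_i}/(n|J|)$, where $|J|$ is the number of groups. If $j=0$, the particle is taken from a loaded slot of $J$, at the same rate. The reverse transfer is given the rate $\pi(\eta)\omega_\alpha(\eta,\xi)/\pi(\xi)$.

Let $X_\alpha$ be the total forward rate minus the total reverse rate out of a configuration. Both rates are at most $C$, and

$$X_{J,0}=vG_0-e^{-gh_J}u_0G_1+o(1),\qquad X_{J,j}\ge u_jG_0-Cu_{j-1}G_1\quad(j\ge1).$$

We claim that $\Delta=\max_\alpha|X_\alpha|$ satisfies

$$\mathbb E[\psi\Delta^2]\le Kn\mathcal D_{\mathcal T}+o(1). \tag{14}$$

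Let $\beta_\alpha\propto e^{bX_\alpha^2}$ be normalized to sum to one, and put $T_\alpha=\psi\beta_\alpha X_\alpha$. There are at most $Cn$ labels, so $\sum_\alpha\beta_\alpha X_\alpha^2\ge\Delta^2-o(1)$. A transfer changes $X_\alpha$ by $O(b^{-2})$, $\psi$ by $O(1/n)$, and $\beta_\alpha$ by a factor $1+O(1/b)$. By the definition of $X_\alpha$,

$$Y:=\mathbb E\sum_\alpha T_\alpha X_\alpha=\sum_{\alpha,\eta,\xi}\pi(\eta)\omega_\alpha(\eta,\xi)\big[f(\eta)T_\alpha(\eta)-f(\xi)T_\alpha(\xi)\big].$$

Replacing $T_\alpha(\xi)$ by $T_\alpha(\eta)$ changes this by $o(1)$. Next use

$$|f(\eta)-f(\xi)|\le\big(W_i(\eta)+W_i(\xi)\big)\big(\sqrt{f(\eta)}+\sqrt{f(\xi)}\big)$$

and the Cauchy–Schwarz inequality with weights $\pi\omega_\alpha\beta_\alpha\psi$. For fixed $\alpha$ and $i$, the forward and reverse rates out of a configuration are at most $C/n$. Hence eq. (13) gives

$$Y\le C\big(Kn\mathcal D_{\mathcal T}+o(1)\big)^{1/2}\big(Y+o(1)\big)^{1/2}+o(1),$$

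which proves eq. (14).

When $\psi>0$ we have $G_0\ge1/K$, so the reservoir fugacity $z=G_1/G_0$ is at most $K$. Iterating $u_j\le Czu_{j-1}+K\Delta$ gives $1-u_0\le K(zu_0+\Delta)$. Suppose that $\Delta$ is below a sufficiently small constant $e^{-C\mu}$. Then $u_0\ge1/K$ on every stretch. Some stretch of $\Gamma'$ has $1-u_0\ge c$, so also $z\ge1/K$. The formula for $X_{J,0}$ now shows that $v\ge1/K$ and that $\lambda_J=\ln(v/u_0)$ satisfies

$$|\lambda_J+gh_J-\ln z|\le K\Delta+o(1).$$

Fix $\kappa=e^{-C\mu}$ below these lower bounds. Let $d_\Gamma(\lambda)=1$ if some stretch of $\Gamma$ has $\min(u_0,v)<\kappa$, and otherwise let

$$d_\Gamma(\lambda)=\min\Big\{1,\ \max_{J\subset\Gamma}|\lambda_J+gh_J-\lambda|\Big\}.$$

We have shown that $d_\Gamma\le K\Delta+o(1)$ whenever $\psi>0$, if $\lambda$ is $\ln z$ truncated to $[-C\mu,C\mu]$. Up to $o(1)$, this value depends only on $\eta$ and $\Gamma''$. Average eq. (14) over the four lines, and use the lower bound on the average of $\psi$. If $\bar\lambda(\eta)\in[-C\mu,C\mu]$ minimizes the average of $d_\Gamma^2$ over $\Gamma$, we find

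$$\mathbb E\,\big\langle d_\Gamma(\bar\lambda)^2\big\rangle_\Gamma\le K\mathcal D+o(1). \tag{15}$$

It remains to show that $\lambda_J$ is the chemical potential of the packing near $J$. Divide the box into squares $Q$ whose side $\ell$ is a multiple of $w$. From now on $o(1)$ also includes errors that vanish when $\ell\to\infty$ after $H\to\infty$. This is harmless, since $\mathcal F$, $\mathcal D$ and $K$ do not depend on $\ell$.

Discard $Q$ if it lies within $2\ell$ of the edge of a vertical strip, or within $b^3$ of the boundary of the box. Discard it also if, for some $r$, a cluster of bad cells at distance $r$ from it has diameter at least $(\ell+r)/10$; here corner contacts count. This event has probability at most $\sum_rC(\ell+r)(8\varepsilon)^{(\ell+r)/10w-2}$, so only a fraction $o(1)$ of the squares is discarded.

For a remaining square $Q$, take any line $\Gamma$ in the next strip to the right, and a stretch $J$ of it that reaches the height $h_Q$ of $Q$. By planar duality a circuit of good cells surrounds $Q$ within distance $\ell$. Going round the bad clusters met by a straight path, we can join this circuit to $J$ by good cells within distance $Cb$.

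Condition on the information $\mathcal G$ consisting of everything outside $Q$, except which slots of $J$ are loaded. What remains unknown is the configuration $\sigma$ in $Q$ and the set $L$ of loaded slots. The number $k$ of slots and the total $k_1=|\sigma|+|L|$ are known. Let $\mathcal A$ be the event $\min(k_1,k-k_1)\ge\kappa|J|/2$, which holds whenever $d_\Gamma<1$.

On $\mathcal A$, any particle of the circuit can be moved to any empty slot of $J$. Follow good cells from the particle until they first meet the slot, and continue to the farther end of the slot. Read backwards, this is a chain that starts at an empty position. The two trips behind eq. (10) bring the particle to its first cell, from which it walks to the middle of the slot.

Once the circuit is empty, the enclosed particles can be removed as well. Take the rightmost of the highest ones and move it in the direction $(1,1)$. It has no neighbours from its first hop until it has entered the circuit, and from there it is sent to a slot.

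Now let $L'\supset L$ have $k_1$ elements. The states $(\sigma,L)$ and $(\emptyset,L')$ can be brought in this way to the same configuration. They are therefore joined by a path that always differs from its starting point at no more than $C(\ell)$ sites, all within distance $Cb^2$ of $Q$. After loops are erased, such a path has at most $b^{C(\ell)}$ moves, and each move is used by at most $b^{C(\ell)}$ pairs.

Given $\mathcal G$, the weight $\pi$ is constant up to a factor $1+o(1)$. Let $\bar f(\sigma)$ be the uniform average of $f$ over $L$. Choose $L'$ uniformly, and $L$ uniformly inside it. The Cauchy–Schwarz inequality along the paths and the triangle inequality in $L^2$ give

$$\sum_Q\sum_{\mathcal G\in\mathcal A}\pi(\mathcal G)\max_\sigma\Big(\sqrt{\bar f(\sigma)}-\sqrt{\bar f(\emptyset)}\Big)^2\le b^{C(\ell)}\,\mathcal D=o(V/\ell^2). \tag{16}$$

Hence, on $\mathcal A$ and on average over $Q$ and $\mathcal G$, the conditional law of $\sigma$ under $\nu$ is within $o(1)$ in total variation of the law proportional to $\binom{k}{k_1-|\sigma|}$. As $H\to\infty$, this is the grand canonical law in $Q$, with the given boundary condition, at

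$$\lambda'=\ln\frac{k_1}{k-k_1},\qquad|\lambda'|\le C\mu .$$

When $d_\Gamma<1$ we have $\lambda'=\lambda_J+o(1)$.

We can now bound the free energy. Write $V\mathcal F=-\Sigma+g\,\mathbb E E+\ln Z$, where $\Sigma$ is the Shannon entropy of $\nu$. Order the squares strip by strip from the left. All squares preceding $Q$ are then known from $\mathcal G$, so the chain rule gives $\Sigma\ge\sum_Q\Sigma(\sigma\,|\,\mathcal G)$ for every choice of the lines.

Let $\rho_Q$ be the density in $Q$. The grand canonical law has entropy per site $\Pi(\lambda')-\lambda'\rho_Q$ on average, up to the errors already described. Dropping the constraints between squares gives, for every bounded $\lambda$,

$$\ln Z\le-\lambda N+\sum_Q|Q|\,\Pi(\lambda-gh_Q)+o(V). \tag{17}$$

We use this with $\lambda=\bar\lambda(\eta)$ and put $\lambda_Q=\bar\lambda-gh_Q$. Averaging over squares and lines, we obtain

$$\mathcal F\le\mathbb E\,\Big\langle\mathbf 1_{\mathcal A}\big[\lambda'\rho_Q-\Pi(\lambda')\big]-\lambda_Q\rho_Q+\Pi(\lambda_Q)\Big\rangle_{Q,\Gamma}+o(1). \tag{18}$$

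If $d=d_\Gamma(\bar\lambda)$ equals one, the expression inside the average is at most $K=Kd^2$. Otherwise $\theta=\lambda'-\lambda_Q$ satisfies $|\theta|\le d+o(1)$. Apply the exponential Chebyshev inequality to the grand canonical law, on a fine finite grid of values of $\theta$. It shows that

$$\theta\rho_Q\le\Pi(\lambda'+\theta)-\Pi(\lambda')$$

simultaneously for all $|\theta|\le2$, up to an error of mean $o(1)$. With the same error, the expression in eq. (18) is then at most

$$\Pi(\lambda_Q+2\theta)-2\Pi(\lambda_Q+\theta)+\Pi(\lambda_Q)\le d\,\big[\Pi'(\lambda_Q+2d)-\Pi'(\lambda_Q-2d)\big].$$

Here gravity is essential. For a given line, $d$ is the same at all heights, while $\lambda_Q$ sweeps an interval of length $\mu$. Since $\Pi'$ is monotone and lies in $[0,1]$, the average of the last expression over the height is at most $4d^2/\mu$, even if $\Pi'$ has jumps. Thus $\mathcal F\le K\,\mathbb E\langle d_\Gamma^2\rangle+o(1)$, and eq. (15) completes the proof of eq. (9).

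We turn to the consequences. Gronwall's inequality gives

$$\mathcal F(t)\le3\mu\,e^{-t/KH^2}+o(1).$$

To pass to the density, we note that eq. (17) is an equality at $\lambda_0$. Indeed, fill the squares independently at chemical potentials $\lambda_0+\theta-gh_Q$, with $\theta>0$ small, leaving their boundary sites empty. By eq. (3) and the law of large numbers, the particle number typically lies between $N$ and $N+2\theta V/\mu$. Deleting the excess loses an entropy per site that vanishes with $\theta$, which gives the reverse inequality.

Now apply the bound (17) with $\lambda_0$ replaced by $\lambda_0+\theta$ below height $\zeta H$, for either sign of $\theta$. Monotonicity of $\Pi'$ gives, as above,

$$\frac1V\ln\sum_\eta\pi(\eta)\,e^{\theta\zeta V(\rho-\rho_s)}\le\int_0^\zeta\big[\Pi(y+\theta)-\Pi(y)-\theta\Pi'(y)\big]_{y=\lambda_0-\mu z}\,dz+o(1)\le\frac{\theta^2}{2\mu}+o(1).$$

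The entropy inequality $\mathbb EG\le V\mathcal F+\ln\sum\pi e^G$ then yields $\zeta\,\mathbb E|\rho-\rho_s|\le\mathcal F/\theta+\theta/2\mu+o(1)$ for each $\theta>0$. Optimizing, we get

$$\zeta\,\mathbb E|\rho-\rho_s|\le\sqrt{2\mathcal F/\mu}+o(1), \tag{19}$$

and eq. (4) follows.

For eq. (5), replace the indicator of the region below $\zeta H$ by a ramp of width $\theta H$, and let $G$ be its sum over the particles. A move changes $G$ by at most $1/\theta H$, so the Cauchy–Schwarz inequality gives $|d\,\mathbb EG/dt|\le C\sqrt{\mathcal D}/\theta$. Since $\int_0^\infty\mathcal D\,dt\le\mu V$, the left side of eq. (5) is at most $C\theta+C(\mu t/H^2)^{1/2}/\theta+o(1)$. We take $\theta=(\mu t/H^2)^{1/4}$.

For eq. (6), the normalization of eq. (3) gives $\phi\le\rho^*\zeta+\Pi(\lambda_0-\mu\zeta)/\mu$. Hence $\lambda_0-\mu\zeta\to\infty$ when $\zeta<\phi/\rho^*$. Moreover

$$\zeta\mu\,[\rho^*-\rho_s(\zeta)]\le\int_{\lambda_0-\mu\zeta}^\infty(\rho^*-\Pi')\,d\lambda .$$

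This is the tail of a convergent integral, because $\int_0^\infty(\rho^*-\Pi')\,d\lambda\le\Pi(0)\le\ln3$.

In the single tap, $\mu(t)=-H\ln(1-t/\tau)$. Fix $\mu_1>1$. While $1\le\mu(t)\le\mu_1$, the free energy relative to the instantaneous equilibrium obeys

$$\frac{d\mathcal F}{dt}\le-\frac{\mathcal F-o(1)}{KH^2}+\frac{2H}{\tau}.$$

This stage lasts a time of order $\tau/H\gg H^2$. Therefore $\mathcal F=o(1)$ at the time $t_1$ when $\mu=\mu_1$, and eq. (19) shows that the profile is then given by eq. (3).

At later times $g$ increases, and $\mathbb EE-\Sigma/g$ grows at a rate of at most $V(\ln3)\,\dot g/g^2$. Once $x=0$, the sum $E$ cannot increase. Consequently

$$\frac{\mathbb EE_{\rm final}}{VH}\le\frac{\mathbb EE(t_1)}{VH}+\frac{\ln3}{\mu_1}.$$

For every configuration we have $E/VH=\int_0^1[\phi-\zeta\rho(\zeta)]\,d\zeta+o(1)$ and $\zeta\rho(\zeta)\le\min(\rho^*\zeta,\phi)+o(1)$. By eq. (6), the equilibrium profile attains this upper bound as $\mu_1\to\infty$. Letting $H\to\infty$ and then $\mu_1\to\infty$, the final profile attains it in $L^1$. As $\zeta\rho(\zeta)$ is Lipschitz in $\zeta$ up to $o(1)$, eq. (7) follows.

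In conclusion, in the continuum limit the frustrated lattice gas compacts exponentially from every initial packing, on a diffusive time scale multiplied by at most an Arrhenius factor. This holds at arbitrarily high pressure, so a phase transition at finite chemical potential, if there is one, does not arrest the relaxation of the density. A single tap much longer than $H^3$ reaches close packing.

The results require a tall box, and eq. (4) concerns amplitudes $x=e^{-\mu/H}$. They do not contradict the logarithmic fits of ref. [3], which were made for short taps with $x\le0.1$ in a box of 60 rows, a regime that the proof does not reach. The keys and the crossing lines are two-dimensional constructions, and we have not proved the corresponding result in three dimensions.

&nbsp;

[1] J. B. Knight, C. G. Fandrich, C. N. Lau, H. M. Jaeger and S. R. Nagel, Phys. Rev. E **51**, 3957 (1995).

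[2] P. Philippe and D. Bideau, Europhys. Lett. **60**, 677 (2002).

[3] M. Nicodemi, A. Coniglio and H. J. Herrmann, *A model for the compaction of granular media*, arXiv preprint (June 1996); see also Phys. Rev. E **55**, 3962 (1997).

[4] E. Caglioti, V. Loreto, H. J. Herrmann and M. Nicodemi, Phys. Rev. Lett. **79**, 1575 (1997).

[5] E. Ben-Naim, J. B. Knight, E. R. Nowak, H. M. Jaeger and S. R. Nagel, Physica D **123**, 380 (1998).

[6] Y. Levin, J. J. Arenzon and M. Sellitto, cond-mat/0012041; J. J. Arenzon, Y. Levin and M. Sellitto, cond-mat/0301454.

[7] J. J. Brey, A. Prados and B. Sánchez-Rey, cond-mat/9907144.

[8] S. L. Lu and H.-T. Yau, Commun. Math. Phys. **156**, 399 (1993); N. Cancrini, F. Martinelli and C. Roberto, Ann. Inst. H. Poincaré Probab. Statist. **38**, 385 (2002).

[9] A. Faggionato and F. Martinelli, math/0302123; J. Quastel, math/0303132 and math/0601124.

[10] L. Bertini and C. Toninelli, J. Stat. Phys. **117**, 549 (2004).

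[11] F. Martinelli, A. Shapira and C. Toninelli, arXiv:1904.11078; A. Shapira, arXiv:2003.08495 and arXiv:2301.13559.

[12] R. Holley, Commun. Math. Phys. **23**, 87 (1971); M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).

[13] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **3**, 696 (1993).

[14] H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, Boston, 1982).

[15] P. Hajłasz, Potential Anal. **5**, 403 (1996).
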